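\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}\newcommand{\ft}{\mathfrak t}\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Multiplicity one fails for paramodular newforms\\ of genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every genus $g\ge3$, systems of Hecke eigenvalues occur with unbounded multiplicity among holomorphic paramodular newforms. For $g\ge7$ the multiplicity can grow like a power of the level. The proof uses a formula for the paramodular level of a principal series representation in arbitrary genus, which involves both the spinor and the standard conductor.
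\end{abstract}

\section{Introduction}

In genus two, paramodular forms have a newform theory like that of Atkin and Lehner. Roberts and Schmidt \cite{RS} proved that local newvectors are unique up to a scalar, and that their level is the spinor conductor. R\"osner and Weissauer \cite{RW} supplied multiplicity one and strong multiplicity one for the automorphic representations, at odd level and under a non-vanishing hypothesis for twisted $L$-functions. Radziwi\l\l{} and Yang \cite{RY} verified that hypothesis, and Schmidt \cite{S} gave a different approach through Arthur's classification. Thus a newform is determined, up to a scalar, by almost all of its Hecke eigenvalues.

Paramodular groups belong to polarized abelian varieties and exist in every genus, so one asks whether this theory does too. B\"ocherer and Schulze-Pillot \cite{BS} studied their Hecke algebras at squarefree level. Gross's newform conjecture \cite{G}, see also \cite{C}, generalizes in another direction, to $\mathrm{SO}(2n+1)$. We show that for Siegel modular forms, genus two is the last genus in which newforms satisfy multiplicity one.

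Let $g\ge3$ and let $p>2^g$ be a prime. For infinitely many powers $N$ of $p$ and all large even weights, we find a space of newforms of polarization type $(1,\dots,1,N)$ on which all Hecke operators away from $p$ act by scalars. Its dimension is at least
\[
\tfrac12\log_pN-1\quad(g\ge3),\qquad\qquad c\,N^{(\lceil g/2\rceil-3)/g}\quad(g\ge7),
\]
with $c=c(p,g)>0$; see Theorem~\ref{thm:main}. The forms are new with respect to all polarizations of smaller degree, whatever their type.

To know that the forms are new, we need the level. Theorem~\ref{thm:level} shows that the least degree of a paramodular group with a fixed vector in a principal series representation is $p^m$, where
\[
m=\max\Big(\frac{a(\mathrm{std})}{2},\ \frac{a(\mathrm{spin})}{2^{g-2}}\Big).
\]
For $g=2$ this is the spinor conductor of \cite{RS}. For $g\ge4$ either term can be the larger one.

Our tool is the orbit method for compact $p$-adic groups, which goes back to Howe \cite{H}. Counting vectors by volumes of pieces of coadjoint orbits is also in the spirit of \cite{NV}. The polynomials in Proposition~\ref{prop:poly} were suggested by Panyushev's invariants of $\Z_2$-contractions \cite{P}. No results from these three papers are used.

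The failure we exhibit is local: it concerns the uniqueness of newvectors, not the multiplicity of representations in the cuspidal spectrum. The level formula is proved only for principal series and $p>2^g$. The other natural sequel to \cite{RW}, the non-vanishing of twists in degree at least five, is not settled here.

\section{Preliminaries}

Let $(V,\omega)$ be a symplectic space of dimension $2g\ge4$, and put $G=\GSp(V)$ and $G^1=\Sp(V)$. All representations have trivial central character. A lattice $\Lambda$ on which $\omega$ is integral has a \emph{type} $(d_1,\dots,d_g)$, given by the elementary divisors of $\omega$, and a \emph{degree} $d_1\cdots d_g$. Its stabilizer $K_\Lambda$, in $G(\A_{\rm fin})$ or $G(\Q_p)$, is a paramodular group. For type $(1,\dots,1,N)$ we write $K(N)$, and $\Gamma^{\rm para}(N)=G^1(\Q)\cap K(N)$.

For even $k$, the space $S_k(\Gamma^{\rm para}(N))$ consists of the $K(N)$-invariant holomorphic vectors of weight $k$ in the cuspidal spectrum. Such a form is a \emph{newform} if the representation it generates has no non-zero vector fixed by a paramodular group of degree less than $N$.

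Until Section~\ref{sec:global} we work over $\Q_p$ with $p>2^g$. Let $v_p$ be the valuation and $\|z\|=\max(0,-v_p(z))$. Put $\fg=\mathfrak{sp}(V)$ and $\fk=\{Y\in\fg:Y\Lambda\subseteq\Lambda\}$. The symbol $\perp$ denotes the dual lattice for the form $\tr(XY)$.

Write $\Lambda$ as an orthogonal sum of planes $\Lambda_i$, with $\omega$ equal to $p^{m_i}$ times a unimodular form on $\Lambda_i$ and $m_1\le\dots\le m_g$. For $i<j$ the block $Y_{ji}$ of $Y\in\fk$ is an arbitrary integral map, and $-Y_{ij}$ is its adjoint. Hence $X\in\fg$ lies in $\fk^\perp$ if and only if, for all $i,j$,
\begin{equation}\label{eq:dual}
X_{ij}\Lambda_j\subseteq p^{-\max(0,m_i-m_j)}\Lambda_i,\quad\text{that is,}\quad \omega(\Lambda_i,X\Lambda_j)\subseteq p^{\min(m_i,m_j)}\Z_p .
\end{equation}

Let $T\subset G$ be the diagonal torus and $\ft=\Q_p^g$ the diagonal subalgebra of $\fg$. A \emph{flag} $x$ is a complete isotropic flag in $V$. It has a stabilizer $B_x\subset G$, a Borel subalgebra $\fb_x\subset\fg$ with nilradical $\fn_x$, and canonical maps $B_x\to T$ and $\fb_x\to\ft$, $X\mapsto\bar X$. If $X\in\fg$ has eigenvalues $\pm t_1,\dots,\pm t_g$ in $\Q_p$, there is a flag with $X\in\fb_x$ and $\bar X=t$. Indeed, start with any eigenvector $z$ for $t_1$ and pass to $z^\perp/\Q_pz$.

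Let $\chi$ be a character of $T$, trivial on the center, and $I(\chi)$ the normalized principal series. Call $x$ \emph{good} for $\Lambda$ if $\chi$ is trivial on $K_\Lambda\cap B_x$. By Mackey theory,
\begin{equation}\label{eq:mackey}
\dim I(\chi)^{K_\Lambda}=\#\{K_\Lambda\text{-orbits of good flags}\}.
\end{equation}

We use two families of cocharacters of $T$. The cocharacter $e_i$ has eigenvalues $z,z^{-1}$ on the $i$-th pair of coordinates and is trivial elsewhere. For $\varepsilon\in\{\pm1\}^g$, the cocharacter $\mu_\varepsilon$ has eigenvalues $(z,1)$ or $(1,z)$ on the $i$-th pair, according as $\varepsilon_i=1$ or $-1$. For $\nu$ in either family let $a(\nu)$ be the conductor exponent of $\chi\circ\nu$. The standard and spinor conductors of the parameter of $\chi$ are
\[
a(\mathrm{std})=2\sum_ia(e_i),\qquad a(\mathrm{spin})=\sum_\varepsilon a(\mu_\varepsilon).
\]
Put $m(\chi)=\max(a(\mathrm{std})/2,\ a(\mathrm{spin})/2^{g-2})$.

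Fix an additive character $\psi$ of $\Q_p$ with kernel $\Z_p$. There is $t\in\ft$, unique modulo $p^{-1}\Z_p^g$, with $\chi(\exp H)=\psi(\tr(tH))$ for $H\in p\Z_p^g$. Let $\dot\nu\in\ft$ be the traceless part of the derivative of $\nu$, and put $\langle t,\nu\rangle=\tr(t\dot\nu)$. Thus
\[
\langle t,e_i\rangle=2t_i,\qquad\langle t,\mu_\varepsilon\rangle=\varepsilon\cdot t=\sum_i\varepsilon_it_i .
\]
We have $a(\nu)=\|\langle t,\nu\rangle\|$ if the right side is at least $2$, and $a(\nu)\le1$ otherwise. Call $t'\in t+p^{-1}\Z_p^g$ \emph{admissible} for $\chi$ if $\|\langle t',\nu\rangle\|\ge a(\nu)$ for all $\nu$ in both families. This is a condition only where $a(\nu)=1$.

Conversely, each $t\in\ft$ defines a character $\chi_t$ of $T(\Z_p)$ that is trivial on scalars and on elements of order prime to $p$. We extend it to $T$, trivially on the center. Then $t$ is admissible for $\chi_t$.

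\section{Fixed vectors in the principal series}

\begin{proposition}\label{prop:good}
If the flag $x$ is good for $\Lambda$, there is $X\in\fk^\perp\cap\fb_x$ such that $\bar X$ is admissible for $\chi$. The converse holds if $\Lambda$ has type $(1,\dots,1,p^m)$.
\end{proposition}

\begin{proof}
Let $\ft_x\subseteq\Z_p^g$ be the image of $\fk\cap\fb_x$ in $\ft$. Since $(\fk\cap\fb_x)^\perp=\fk^\perp+\fn_x$, the image of $\fk^\perp\cap\fb_x$ in $\ft$ is $\ft_x^\perp$.

Let $U$ be the group of elements of $G^1\cap K_\Lambda\cap B_x$ with eigenvalues in $1+p\Z_p$. Then $\exp$ and $\log$ identify $U$ with the set of $Y\in\fk\cap\fb_x$ with eigenvalues in $p\Z_p$. Indeed, the series converge because of the eigenvalues. Their terms preserve $\Lambda$, because $Y^{2g}\Lambda\subseteq p\Lambda$ by Cayley--Hamilton, likewise for $u-1$ with $u\in U$, and $v_p(n!)\le\lfloor n/2g\rfloor$. So $\chi$ is trivial on $U$ if and only if $t\in(\ft_x\cap p\Z_p^g)^\perp=\ft_x^\perp+p^{-1}\Z_p^g$. Equivalently, the set
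\[
\mathcal A=\big((t+p^{-1}\Z_p^g)\cap\ft_x^\perp\big)/\Z_p^g
\]
is not empty. It is then an affine space over $\F_p$ with direction $(\ft_x+p\Z_p^g)^\perp/\Z_p^g$. We say that $\nu$ \emph{lifts} if it is the image of a cocharacter of $B_x$ mapping $\Z_p^\times$ into $K_\Lambda$.

Suppose $x$ is good and $a(\nu)=1$. The function $\langle\cdot,\nu\rangle:\mathcal A\to p^{-1}\Z_p/\Z_p$ is affine, and we claim it is not identically zero. Otherwise $\dot\nu\in\ft_x+p\Z_p^g$, so some $Y\in\fk\cap\fb_x$ has $\bar Y\equiv\dot\nu\pmod p$. Decompose $V$ according to the residues of the eigenvalues of $Y$. The projectors lie in $\Z_p[Y]$, so they preserve $\Lambda$ and $x$. This shows that $\nu$ lifts, and so $a(\nu)=0$, a contradiction. Up to sign there are at most $g+2^{g-1}<p$ such functions. Their zero sets cannot cover $\mathcal A$, and any remaining point is admissible.

Conversely, let $t'\in\ft_x^\perp$ be admissible. Then $\chi$ is trivial on $U$. If $\nu$ lifts, then $\dot\nu\in\ft_x$, so $\langle t',\nu\rangle\in\Z_p$ and $a(\nu)=0$. Every element of $K_\Lambda\cap B_x$ is the product of a scalar, an element of $U$, and an element $s\in K_\Lambda\cap B_x$ with $s^{p-1}=1$. It therefore suffices to show that the image of $s$ in $T$ is a product of a scalar and values on $\Z_p^\times$ of cocharacters that lift.

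Let $\lambda$ be the similitude factor of $s$. Then $V$ is the orthogonal sum of the spaces $V_a+V_{\lambda/a}$ formed from the eigenspaces of $s$, compatibly with $\Lambda$ and $x$. The discriminant group $(\Z/p^m)^2$ is orthogonally indecomposable. So $\Lambda$ is self-dual on every summand except possibly one, $V^0$. On the other summands choose symplectic bases of $\Lambda$ adapted to $x$. They show that $e_i$ lifts for each index $i$ belonging to those summands. If $s$ is scalar on $V^0$, we are done.

Otherwise $V^0$ is the sum of two Lagrangian eigenspaces. Let $z$ act by $z$ on one and by $1$ on the other, and by $(z,1)$ on each chosen pair of basis vectors. This lifts some $\mu_\varepsilon$. Together with scalars and the $e_i$ just found, it accounts for the image of $s$.
\end{proof}

\section{The paramodular level}

For $X\in\fg$ write $\det(\xi-X)=\xi^{2g}+c_1\xi^{2g-2}+\dots+c_g$. Put
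\[
\delta=c_1^2-4c_2=\tr X^4-\tfrac14(\tr X^2)^2,\qquad
\ell(X)=\max\big(\|c_1\|,\ \|\delta\|,\ \tfrac12\|c_2\|,\dots,\tfrac12\|c_g\|\big).
\]

\begin{proposition}\label{prop:poly}
If $\Lambda$ has degree $p^m$, then $\ell(X)\le m$ for all $X\in\fk^\perp$. If $\Lambda$ has type $(1,\dots,1,p^m)$, then every monic even polynomial of degree $2g$ with $\ell\le m$ is the characteristic polynomial of an element of $\fk^\perp$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, the two rows of $X$ belonging to $\Lambda_i$ become integral on multiplication by $p^{m_i}$. Hence $\|c_k\|\le2m$. The map $\gamma_i=\sum_{j<i}X_{ij}X_{ji}$ is a self-adjoint endomorphism of a symplectic plane, so it is a scalar, and $\|\gamma_i\|\le m_i$. Now $\tr X^2\equiv4\sum\gamma_i\pmod{\Z_p}$. This gives $\|c_1\|\le m$ and $\frac14(\tr X^2)^2\equiv4\sum\gamma_i^2\pmod{p^{-m}\Z_p}$.

Expand $\tr X^4$ into cyclic words $\tr(X_{ij}X_{jk}X_{kl}X_{li})$. Only factors whose first index exceeds the second have denominators. A maximal string of such factors with first index $i$ has denominator dividing $p^{m_i}$, and a word contains at most two strings. So a word lies in $p^{-m}\Z_p$ unless it has two strings with the same first index. These exceptional words sum to $2\sum\tr(\gamma_i^2)=4\sum\gamma_i^2$. Hence $\|\delta\|\le m$.

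For the converse take a basis $u,u',w,w',h_1,f_1,\dots,h_{g-2},f_{g-2}$ of $\Lambda$ by orthogonal planes, with $\omega(u,u')=p^m$ and $\omega(w,w')=\omega(h_i,f_i)=1$. Let $j\ge0$ and $\alpha,\beta,s_i\in\Z_p$. Define $X\in\fg$ by requiring the symmetric form $Q(a,b)=\omega(a,Xb)$ to have the entries
\begin{gather*}
Q(w,w)=Q(u,w')=1,\qquad Q(u',w)=\alpha,\qquad Q(u',u')=p^m\beta,\\
Q(u',h_1)=p^j,\qquad Q(f_i,h_{i+1})=1,\qquad Q(f_i,f_i)=s_i ,
\end{gather*}
and no others up to symmetry. By \eqref{eq:dual}, $X\in\fk^\perp$.

Put $y=\xi^2$ and consider the matrix $\xi\omega-Q$. Its minor obtained by deleting the row and column of $u'$ is $y^{g-2}$. For $\xi\neq0$, the vector with $u'$-coordinate $1$ that is annihilated by all rows except that of $u'$ is
\begin{equation}\label{eq:vector}
z=u'-\xi Wu+Ww+p^m\xi w'+\sum_i(H_ih_i+F_if_i),
\end{equation}
where
\[
W=p^my-\alpha,\qquad F_i=p^j\xi^{-i},\qquad H_i=-(s_iF_i+H_{i+1})/\xi,\qquad H_{g-1}=0 .
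\]
The row of $u'$ takes the value $W^2-p^m\beta-p^jH_1$ on $z$. Therefore
\[
p^{2m}\det(\xi-X)=y^{g-2}\big((p^my-\alpha)^2-p^m\beta\big)+p^{2j}\sum_{i=1}^{g-2}(-1)^{i-1}s_iy^{g-2-i}.
\]
We obtain a given polynomial by taking
\begin{equation}\label{eq:param}
\alpha=-p^mc_1/2,\qquad\beta=p^m\delta/4,\qquad s_i=(-1)^{i-1}p^{2m-2j}c_{i+2}.
\end{equation}
For $j=0$ these are integral whenever $\ell\le m$.
\end{proof}

\begin{lemma}\label{lem:size}
For $t\in\ft$ we have
\[
\ell(t)=\max\Big(\sum_i\|t_i\|,\ 2^{2-g}\sum_\varepsilon\|\varepsilon\cdot t\|\Big).
\]
Order the numbers $n_i=\|t_i\|$ decreasingly, with $t_i=0$ for $i>g$. If $\|t_1\pm t_2\pm t_3\|\le n_4$ for some choice of signs, then $\ell(t)=\sum n_i$.
\end{lemma}

\begin{proof}
Gauss's lemma gives $\max_k\|c_k\|=2\sum n_i$, so $\ell(t)=\max(\|c_1\|,\|\delta\|,\sum n_i)$. Clearly $\|c_1\|\le2n_1$. Let $z_1,\dots,z_4$ be the numbers $t_1\pm t_2\pm t_3$. We have $\delta=\sum t_i^4-2\sum_{i<j}t_i^2t_j^2$, and the terms with indices at most $3$ sum to $z_1z_2z_3z_4$. Hence
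\[
\|\delta-z_1z_2z_3z_4\|\le2n_1+2n_4 .
\]
Put $\sigma=2^{2-g}\sum_\varepsilon\|\varepsilon\cdot t\|$. Each $\varepsilon\cdot t$ has the form $\pm z_j+r$ with $\|r\|\le n_4$, and the four values of $j$ occur equally often.

Suppose $\|z_j\|>n_4$ for all $j$. Then $\sigma=\sum\|z_j\|=\|z_1z_2z_3z_4\|$. The $z_j$ form two pairs with sum $2t_1$, so two of them have $\|z_j\|=n_1$. Thus $\sigma>2n_1+2n_4$. It follows that $\|\delta\|=\sigma\ge\|c_1\|$, which proves the formula.

Suppose instead that $\|z_1\|\le n_4$. Then $n_1=n_2$, and the other $z_j$ have the form $\pm z_1\pm2t_i$ for $i=1,2,3$. So $\sum_j\max(\|z_j\|,n_4)\le n_1+\dots+n_4$. Also $2n_1+2n_4\le n_1+\dots+n_4$. Hence $\sigma$, $\|\delta\|$ and $\|c_1\|$ are all at most $\sum n_i$.
\end{proof}

\begin{theorem}[Level]\label{thm:level}
Let $g\ge2$ and $p>2^g$. For every $\chi$ the number $m(\chi)$ is an integer, and the following are equivalent:
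\begin{enumerate}
\item[i)] $I(\chi)$ has a non-zero vector fixed by some paramodular group of degree $p^m$;
\item[ii)] $I(\chi)$ has a non-zero vector fixed by $K(p^m)$;
\item[iii)] $m\ge m(\chi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly ii) implies i). By Lemma~\ref{lem:size}, every admissible $t'$ has $\ell(t')\ge m(\chi)$. So i) implies iii), by \eqref{eq:mackey} and Propositions~\ref{prop:good} and~\ref{prop:poly}. By the same propositions, it remains to find an admissible $t'$ with $\ell(t')\le m(\chi)$. This also proves integrality, since $\ell(t')$ is an integer.

Number the coordinates so that $a(e_1)\ge\dots\ge a(e_g)$. Let $r$ of these be non-zero, and put $t'_i=0$ for $i>r$.

If $r\ge1$, we can avoid $g+2^{g-1}<p$ hyperplanes and choose $t'$ so that none of $t'_1,\dots,t'_r$ and none of the $\varepsilon\cdot t'$ is integral. Then $t'$ is admissible, $\|t'_i\|=a(e_i)$, and $\|\varepsilon\cdot t'\|=\max(1,a(\mu_\varepsilon))$. If all $a(\mu_\varepsilon)>0$, we get $\ell(t')=m(\chi)$. If some $a(\mu_\varepsilon)=0$ and $r\ge4$, the last assertion of Lemma~\ref{lem:size} gives $\ell(t')=\sum a(e_i)\le m(\chi)$.

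Suppose $a(\mu_\varepsilon)=0$ for some $\varepsilon$, and $r\le3$. Since $(\chi\circ\mu_\varepsilon)^2=\prod(\chi\circ e_i)^{\varepsilon_i}$, we have $r\ne1$. So we may instead choose $t'$ with $\varepsilon\cdot t'=0$ and $\|t'_i\|=a(e_i)$ for all $i$. On $\Z_p^\times$, each $\chi\circ\mu_{\varepsilon'}$ is either trivial or equal to some $(\chi\circ e_i)^{\pm1}$ with $i\le3$. Correspondingly, $\varepsilon'\cdot t'$ is $0$ or $\pm2t'_i$. Hence $t'$ is admissible, and again $\ell(t')=\sum a(e_i)$.

Finally suppose $r=0$ and all $a(\mu_\varepsilon)>0$. Then the $\chi\circ\mu_\varepsilon$ are quadratic on $\Z_p^\times$, so $m(\chi)=4$. In this case we take $t'=(p^{-1},0,\dots,0)$.
\end{proof}

\section{Spaces of newvectors}

Call $\chi$ \emph{strongly regular} if $\|t_i\|\ge2$ for all $i$ and $\|t_i\pm t_j\|\ge2$ for all $i\ne j$.

\begin{proposition}\label{prop:linear}
Let $g\ge3$ and $d\ge2g$. There is a strongly regular $\chi$ with $m(\chi)=4d$ and $\dim I(\chi)^{K(p^{4d})}\ge2d-1$.
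\end{proposition}

\begin{proof}
Take $\chi=\chi_t$ with $t_i=i/p^2$ for $i<g$ and $t_g=p^{-d}$. It is strongly regular. All $a(\mu_\varepsilon)$ equal $d$, and $\sum a(e_i)=d+2g-2\le2d$. So $m(\chi)=4d$; put $m=4d$.

We have $\|c_1\|=2d$ and $\|c_k\|\le4d$. Hence the parameters \eqref{eq:param} are integral for every $j$ with $0\le j\le2d-2$, and $v_p(\alpha)=2d$. They define $X_j\in\fk^\perp$ with eigenvalues $\pm t_i$. For $\xi=t_1=p^{-2}$, the vector $z$ in \eqref{eq:vector} is an eigenvector of $X_j$. Extend $\Q_pz$ to a flag $x_j$ with $\bar X_j=t$. By Proposition~\ref{prop:good}, $x_j$ is good.

The coordinates of $z$ satisfy
\[
v_p(W)\ge2d,\qquad v_p(p^m\xi)\ge2d,\qquad v_p(F_i)=j+2i,\qquad v_p(H_i)\ge j+2i+2 .
\]
So $z$ is a primitive vector of $\Lambda$, and $\omega(z,\Lambda)=p^{j+2}\Z_p$. This ideal depends only on the $K_\Lambda$-orbit of the line $\Q_pz$. The flags $x_j$ therefore lie in $2d-1$ different orbits, and \eqref{eq:mackey} applies.
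\end{proof}

To obtain power growth we count orbits by volume. Implied constants now depend only on $p$ and $g$. Fix a self-dual lattice $L$ and put $\fl=\{Y\in\fg:YL\subseteq L\}$. Normalize the measures on $\fg$, $\fb_x$ and $\fn_x$ so that their intersections with $\fl$ have volume one. Do the same on $G^1$ and $G^1\cap B_x$ using $K_L$. Let $dx$ be the $K_L$-invariant probability measure on flags, and put $K^1=K_\Lambda\cap G^1$.

The exponential maps $p\fk$ onto the kernel of the action of $K^1$ on $\Lambda/p\Lambda$, with Jacobian of absolute value one. This kernel has bounded index. The same argument applies in $B_x$ and to the pair of lattices $\Lambda,L$. Thus
\begin{equation}\label{eq:vols}
\vol K^1\asymp\vol\fk,\quad\ \vol(K^1\cap B_x)\asymp\vol(\fk\cap\fb_x),\quad\ \vol(K^1\cap K_L)\asymp\vol(\fk\cap\fl).
\end{equation}

\begin{lemma}\label{lem:orbit}
For every $\Lambda$ and every $K_\Lambda$-orbit $\mathcal O$ of flags,
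\[
\int_{\mathcal O}\vol(\fn_x\cap\fk^\perp)\,dx\ll1 .
\]
\end{lemma}

\begin{proof}
As $\mathcal O$ is a union of at most two $K^1$-orbits, we may consider the $K^1$-orbit of a flag $x$. Haar measure on $G^1$ is $dk\,d_rb$, with $k\in G^1\cap K_L$ and $d_rb$ right Haar measure on $G^1\cap B_x$. Suppose $k=\kappa b_0$ with $\kappa\in K^1$ and $b_0\in G^1\cap B_x$, and put $D=|\det(\mathrm{Ad}\,b_0|\fn_x)|$. Then
\[
\int1_{K^1}(kb)\,d_rb=D^{-1}\vol(K^1\cap B_x),\qquad
\vol(\fn_{kx}\cap\fk^\perp)=D^{-1}\vol(\fn_x\cap\fk^\perp).
\]
Integrating over $k$, we find that the integral over the orbit equals
\[
\vol(K^1)\,\vol(\fn_x\cap\fk^\perp)/\vol(K^1\cap B_x).
\]
The lattice $\fn_x\cap\fk^\perp$ is dual to the image of $\fk$ in $\fg/\fb_x$. So its volume is $\vol(\fk\cap\fb_x)/\vol\fk$, and \eqref{eq:vols} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:power}
Let $g\ge7$ and let $d\ge2$ be even. There is a strongly regular $\chi$ with $m(\chi)=gd$ and
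\[
\dim I(\chi)^{K(p^{gd})}\gg p^{d(\lceil g/2\rceil-3)} .
\]
\end{proposition}

\begin{proof}
Choose $g'\in\{g,g+1\}$ so that $1+\dots+(g-1)+g'$ is even. Attach signs to these $g$ numbers to get integers $\tau_i$ with sum zero. The $\pm\tau_i$ are distinct modulo $p$. For $t$ in the ball $\mathcal B=p^{-d}(\tau+p\Z_p^g)$, the character $\chi_t$ is strongly regular. Moreover $m(\chi_t)=gd$, since the spinor term is at most $4d$.

Let $\Lambda$ have type $(1,\dots,1,p^{gd})$. Let $\mathcal Y$ be the set of $X\in\fk^\perp$ with eigenvalues $\pm t_i$ for some $t\in\mathcal B$. All $g^2$ positive roots have absolute value $p^d$ on $\mathcal B$. Weyl's integration formula and the Iwasawa decomposition therefore give
\[
\vol\mathcal Y\asymp p^{dg^2}\int_{\mathcal B}\int\vol\{X\in\fk^\perp\cap\fb_x:\bar X=t\}\,dx\,dt .
\]
If the set in braces is not empty, it is a coset of $\fn_x\cap\fk^\perp$, and $x$ is good for $\chi_t$ by Proposition~\ref{prop:good}. By Lemma~\ref{lem:orbit} and \eqref{eq:mackey},
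\begin{equation}\label{eq:upper}
\vol\mathcal Y\ll p^{d(g^2+g)}\max_{t\in\mathcal B}\dim I(\chi_t)^{K_\Lambda}.
\end{equation}

For a lower bound we place $\Lambda$ in a particular position relative to $L$. Let $b_i,b_i^*$, $0\le i<g$, be a symplectic basis of $L$. Put
\[
n(b_0)=n(b_0^*)=gd/2,\qquad n(b_i)=-n(b_i^*)=d(g/2-i)\quad(1\le i<g),
\]
and let $\Lambda$ be spanned by the vectors $p^{n(b)}b$. In terms of root spaces, $\fk=\fl_0\oplus\bigoplus p^{k_\alpha}\fl_\alpha$ and $\fk^\perp=\fl_0\oplus\bigoplus p^{-k_{-\alpha}}\fl_\alpha$. The exponents $k_\alpha$ are multiples of $d$, and are as follows.
\begin{itemize}
\item The two roots of the plane $\langle b_0,b_0^*\rangle$ have $k_\alpha=0$.
\item The $4(g-1)$ roots joining this plane to its complement have $k_\alpha=di$ or $d(g-i)$, with $1\le i<g$.
\item The $(g-1)^2$ pairs of roots of the complement have $k_{-\alpha}=-k_\alpha$. Exactly $\lfloor g/2\rfloor$ pairs have $k_\alpha=0$, one for each solution of $i+j=g$ with $1\le i\le j$.
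\end{itemize}
So $k_\alpha>0$ for exactly $n_+=g^2+2g-3-\lfloor g/2\rfloor$ roots, and
\begin{equation}\label{eq:count}
\vol(\fk^\perp\cap p^{-d}\fl)\,[\fk:\fk\cap\fl]=\prod_\alpha p^{\min(d,k_\alpha)+\max(0,-k_\alpha)}=p^{dn_+}.
\end{equation}

Let $C$ be the companion matrix of $\prod(\xi-\tau_i)$ in the ordered basis $b_1,\dots,b_{g-1},b_0$. It maps each of these vectors except $b_0$ to the next. Since its trace is zero, $Cb_0$ is a combination of $b_1,\dots,b_{g-1}$. Put $X_0=C\oplus(-C^t)\in\fl$. It involves only root spaces with $k_{-\alpha}\ge d$, so $p^{-d}X_0\in\fk^\perp$. By Hensel's lemma the set
\[
R=\fk^\perp\cap p^{-d}(X_0+p\fl)
\]
is contained in $\mathcal Y$. Also $\vol R\gg\vol(\fk^\perp\cap p^{-d}\fl)$.

Modulo $p$, the vector $b_{g-1}=C^{g-2}b_1$ is cyclic for $C$, because $C$ is invertible. The vector $b_1^*$ is cyclic for $C^t$, because every eigenvector of $C$ has non-zero $b_1$-coordinate. The lattice $p^{d(g/2-1)}\Lambda$ lies in $L$ and contains both vectors. So Nakayama's lemma gives
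\[
L=\Z_p[p^dX]\cdot p^{d(g/2-1)}\Lambda\qquad\text{for all }X\in R .
\]
If $\kappa\in K^1$ and $\kappa R\kappa^{-1}$ meets $R$, it follows that $\kappa L=L$. Hence $\mathcal Y$ contains $[K^1:K^1\cap K_L]$ disjoint conjugates of $R$. By \eqref{eq:vols} and \eqref{eq:count}, $\vol\mathcal Y\gg p^{dn_+}$. Since $n_+-g^2-g=\lceil g/2\rceil-3$, the assertion follows from \eqref{eq:upper}.
\end{proof}

\section{Failure of multiplicity one}\label{sec:global}

We use two results on the split group $G(\Q_p)$, with $p$ odd.
\begin{itemize}
\item By Roche \cite[Thm.~7.7]{Ro}, there are an open subgroup $J\subseteq G(\Z_p)$ containing $T(\Z_p)$ and a character $\rho$ of $J$ extending $\chi|_{T(\Z_p)}$ with the following property. Every irreducible representation containing $\rho$ is a subquotient of $I(\chi\eta)$ for an unramified $\eta$.
\item By Rodier \cite{R}, $I(\chi)$ is irreducible if $\chi$ has trivial stabilizer in the Weyl group and $\chi\circ\alpha^\vee\ne|\cdot|^{\pm1}$ for all roots $\alpha$. Both conditions hold for every unramified twist of a strongly regular character.
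\end{itemize}

\begin{lemma}\label{lem:global}
Let $\chi$ be strongly regular. For all sufficiently large even $k$ there is an irreducible cuspidal representation $\Pi$ of $G(\A)$ with a holomorphic vector of weight $k$, spherical at all primes other than $p$, such that $\Pi_p\cong I(\chi\eta)$ with $\eta$ unramified.
\end{lemma}

\begin{proof}
Put $\Gamma=\Sp(2g,\Z)\cap J$ and note that $\rho(-1)=1$. Choose $Z_0$ in the Siegel half space with stabilizer $\{\pm1\}$ in $\Gamma$. For even $k>2g$ the Poincar\'e series
\[
F=\sum_{\gamma\in\Gamma/\pm1}\rho(\gamma)\,\det(Z-\bar Z_0)^{-k}\big|_k\gamma
\]
converges absolutely to a cusp form with character $\rho^{-1}$, as in \cite[\S6]{K}. At $Z_0$, the ratio of the term of $\gamma\ne\pm1$ to the term of the identity has absolute value $r(\gamma)^k$ with $r(\gamma)<1$. By dominated convergence, $F\ne0$ for large $k$.

The similitude character maps $J$ onto $\Z_p^\times$. By strong approximation, $F$ lifts to an adelic cusp form with trivial central character, which is spherical outside $p$ and transforms under $J$ by $\rho$. Let $\Pi$ be an irreducible cuspidal representation to which it has a non-zero projection. The two results above identify $\Pi_p$.
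\end{proof}

\begin{theorem}[Unbounded multiplicities]\label{thm:main}
Let $g\ge3$ and let $p>2^g$ be a prime. In each of the following cases and for all sufficiently large even $k$, the space $S_k(\Gamma^{\rm para}(N))$ contains a space $E$ of newforms on which every Hecke operator away from $p$ acts by a scalar.
\begin{enumerate}
\item[i)] $N=p^{4d}$ with $d\ge2g$. Here $\dim E\ge\frac12\log_pN-1$.
\item[ii)] $g\ge7$ and $N=p^{gd}$ with $d\ge2$ even. Here $\dim E\ge c\,N^{(\lceil g/2\rceil-3)/g}$, where $c>0$ depends only on $p$ and $g$.
\end{enumerate}
In particular, multiplicity one for paramodular newforms fails in every genus $g\ge3$.
\end{theorem}

\begin{proof}
Take $\chi$ from Proposition~\ref{prop:linear} or Proposition~\ref{prop:power}, so that $N=p^{m(\chi)}$. Take $\Pi$ from Lemma~\ref{lem:global}. Let $E$ be the tensor product of a holomorphic vector of weight $k$ in $\Pi_\infty$ with $\Pi_{\rm fin}^{K(N)}$. The Hecke operators away from $p$ act on $E$ by scalars.

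Both $m(\chi)$ and the right side of \eqref{eq:mackey} depend only on $\chi|_{T(\Z_p)}$. Hence $\dim E=\dim I(\chi)^{K(N)}$, which gives the stated bounds. If a paramodular group has degree less than $N$, the $p$-part of its degree is less than $p^{m(\chi)}$. By Theorem~\ref{thm:level}, such a group fixes no non-zero vector of $\Pi$. So $E$ consists of newforms.
\end{proof}

\end{document}
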